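\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{keytheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\length}{length}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}

\title{A Geometric Resolution Invariant for Excellent Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

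\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper constructs a resolution invariant for every reduced surface $X$ in an excellent regular scheme $W$, with no restriction on the codimension, the characteristic or the residue fields. The invariant is upper semicontinuous, its top locus is the next center, and it drops when this center is blown up. Its value at a point is determined by the formal germs of $W$, $X$ and the boundary divisor. No ages or labels are attached to the exceptional components. We also prove that no such invariant exists if the boundary is stripped of its multiplicities.

\subsection{Resolution invariants}

\begin{definition}
A \emph{setting} is a triple $\X=(W,X,E)$ in which $W$ is an excellent regular Noetherian scheme, $X\subseteq W$ is a reduced closed subscheme of dimension at most $2$, and $E$ is an effective divisor whose support has simple normal crossings and contains no irreducible component of $X$.

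A point $a\in X$ is \emph{resolved} if $\OO_{X,a}$ is regular and the equations of the components of $E$ through $a$ restrict to part of a regular system of parameters of $\OO_{X,a}$. The setting is resolved if all points of $X$ are.

A closed subscheme $Z\subseteq X$ is \emph{permissible} if it is regular, contains no irreducible component of $X$, has normal crossings with $E$, and $X$ is normally flat along $Z$. The blowup $\pi:W'\to W$ of $Z$ gives a new setting $\X'=(W',X',E')$. Here $X'$ is the strict transform and
\begin{equation}\label{transform}
E'=\pi^*E+\sum_i m_i\,\pi^{-1}(Z_i),
\end{equation}
where $m_i$ is the multiplicity of $X$ along the component $Z_i$ of $Z$.
\end{definition}

If $X$ is a divisor, then \eqref{transform} says that $X'+E'$ is the total transform of $X+E$.

\begin{definition}
A \emph{resolution invariant} consists of a well-ordered set $\Gamma$ and maps $\mu_\X:X\to\Gamma$, one for each setting, with the following properties.
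\begin{enumerate}[(R1)]
\item If $g:\wt W\to W$ is a regular morphism and $\wt\X=(\wt W,g^{-1}(X),g^*E)$ is a setting, then $\mu_{\wt\X}=\mu_\X\circ g$. In particular, $\mu_\X(a)$ depends only on $\widehat\OO_{W,a}$ and the ideals of $X$ and $E$ in this ring.
\item $\mu_\X(a)=\min\Gamma$ if and only if $a$ is resolved.
\item $\mu_\X$ is upper semicontinuous and takes finitely many values.
\item If $\X$ is not resolved, the locus $X_{\max}$ where $\mu_\X$ is maximal is permissible.
\item Under the blowup of this center, $\mu_{\X'}(a')<\mu_\X(a)$ for all $a'\in X'$ over $a\in X_{\max}$.
\end{enumerate}
\end{definition}

These are the five requirements of Perlega \cite[Section 1.3]{Per}, with (R1), (R2) and (R4) in a stronger form. In \cite{Per}, however, the divisor $E$ is always reduced.

\subsection{State of the art}

Embedded resolution of surfaces in positive characteristic goes back to Abhyankar \cite{Abh66} and Hironaka \cite{Hir}. Cossart, Jannsen and Saito \cite{CJS} proved it for all excellent surfaces. Their centers are chosen with the help of the history of the process, and not as the top locus of an invariant. Cossart and Schober \cite{CS} found an invariant which drops along this algorithm. It depends on the history and is not upper semicontinuous. For proofs over perfect fields, see also \cite{BV} and \cite{KM}.

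The closest result is the main theorem of \cite{Per}; see also Hauser and Perlega \cite{HP}. It provides an upper semicontinuous invariant with values in $\N^7$ which prescribes the centers and drops. There $X$ is an irreducible hypersurface in a regular threefold over an algebraically closed field. Each component of $E$ carries an age and a label, and the ages must be compatible with $X$. As observed in \cite[Section 7.5]{Per}, that invariant therefore meets the requirement of being geometric only in a weakened sense.

In characteristic zero there are invariants without history for weighted blowups of stacks \cite{ATW}, \cite{McQ}. We use only ordinary blowups in regular centers.

\subsection{Results of the paper}

Let $\HH$ be the set of Hilbert functions of standard graded algebras over a field. This set and all products below carry the lexicographic order.

\begin{keytheorem}\label{main}
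There is a resolution invariant on the class of all settings. It takes values in $(\{0\}\cup\HH)\times\N^4$. On the settings in which $X$ is a divisor, it can be taken with values in $\N^5$.
\end{keytheorem}

Blowing up the top locus repeatedly thus resolves every setting, and leaves the resolved points untouched. For hypersurfaces even the boundary need not be remembered.

\begin{corollary}\label{total}
Let $X$ be a reduced divisor on an excellent regular Noetherian scheme of dimension $3$. Then $X$ has an embedded resolution in which every center is the top locus of an upper semicontinuous, strictly decreasing invariant that depends only on the formal germs of the current ambient scheme and the current total transform of $X$.
\end{corollary}

One would like to have Theorem \ref{main} with reduced boundaries, as the definition in \cite{Per} asks. This is impossible.

\begin{keytheorem}\label{nogo}
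Let $K$ be any algebraically closed field. Consider triples $(W,X,E)$ of a regular variety over $K$, a subvariety and a reduced simple normal crossings divisor, transformed by $E'=\pi^{-1}(E\cup Z)_{\rm red}$.
\begin{enumerate}[(a)]
\item Let $n\geq3$. On the triples with $\dim W=n$ there are no maps $\mu_\X$ which are invariant under isomorphisms of local rings, whose top locus on each unresolved triple is a non-empty regular closed subset of $\Sing(X)\cup E$, and which satisfy \textup{(R5)}. So there is no resolution invariant in the sense of \cite[Section 1.3]{Per}.
\item Let $X=V(xz^2+x^2yz+y^9)\subseteq\mathbb A^3_K$. Invariance under isomorphisms of completed local rings is incompatible with \textup{(R2)--(R5)}, even on the triples that occur in the resolution process of $(\mathbb A^3_K,X,\emptyset)$.
\end{enumerate}
\end{keytheorem}

The proof of Theorem \ref{main} uses the existence of a resolution from \cite{CJS}, though not the algorithm given there. Unlike \cite{Per}, it is therefore not an independent proof of resolution. Our invariant is defined through infinitely near points, and not through coefficient ideals. We obtain no existence result for threefolds.

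The plan of first blowing up points until only curves are needed is Abhyankar's method of good points \cite{Abh88}; see also \cite{Cut}, \cite{EV} and \cite[Section 6]{CS}. The terminal cases of \cite{Per} play the same role. What we add is a reordering of an arbitrary resolution into this form, together with an intrinsic rule for the order of the curves.

\subsection{Structure of the paper}

Section \ref{basics} introduces near points, towers and branches. Section \ref{obstruction} proves Theorem \ref{nogo}. Section \ref{reorder} shows how blowups can be interchanged. The invariant is defined in Section \ref{invariant}, and its remaining properties are verified in Section \ref{conclusion}.

\subsection{Notation, conventions and prerequisites}

Components of $E$ are the irreducible components of its support. We put $d(a)=\dim\OO_{X,a}$. When we blow up a point $a$, or a curve through $a$, we first replace $W$ by $\Spec\OO_{W,a}$. The letter $z$ denotes a tuple of parameters, except in Theorem \ref{nogo} and its proof. A regular curve has normal crossings with $E$ at $a$ if and only if at most one component through $a$ fails to contain it, and this component is transversal to it.

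\begin{theorem}[{\cite[Theorem 0.3 and the text following it]{CJS}}]\label{cjs}
Every setting can be resolved by a finite sequence of permissible blowups.
\end{theorem}

We also use the following classical facts. On an excellent scheme, iterated point blowups make curves regular and separate distinct curves. On an excellent regular surface, they locally turn finitely many non-zero functions into monomials, up to units, which are totally ordered by divisibility. Finally, in a Cohen--Macaulay local ring $(R,\m)$, an $\m$-primary ideal with the same multiplicity as $\m$ is a reduction of $\m$ \cite{Rees}.

\section{Basic concepts and techniques}\label{basics}

In this section we define the first component of the invariant and describe the points at which it fails to drop.

\subsection{The Hilbert--Samuel function}

Let $\psi(a)$ be the least dimension of an irreducible component of $\Spec\OO_{X,a}$. The Hilbert--Samuel function $H(a)\in\HH$ of $X$ at $a$ is defined by
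\[\sum_n H(a)(n)\,q^n=(1-q)^{\psi(a)-2}\sum_n\dim(\m_{X,a}^n/\m_{X,a}^{n+1})\,q^n.\]
It determines the multiplicity of $\OO_{X,a}$. The directrix $\Dir_a$ is the largest linear space under whose translations the tangent cone of $X$ at $a$ is stable. It lies in this cone, so $\dim\Dir_a\leq d(a)$.

The following facts are due to Bennett, Hironaka, Singh and Mizutani. See \cite[Section 1 and Theorems 1.33, 2.3, 2.10, 2.14]{CJS}. The condition on the characteristic in the last of these theorems always holds for $\dim X\leq2$. Below, $Z\subseteq X$ is regular and contains no component of $X$.
\begin{enumerate}[(H1)]
\item $H$ takes finitely many values on $X$ and is upper semicontinuous for the pointwise order. Its least possible value is taken exactly at the regular points.
\item $X$ is normally flat along $Z$ if and only if $H$ is locally constant on $Z$.
\item In that case $H(a')\leq H(a)$ pointwise, for all $a'$ over $a\in Z$ in the blowup of $Z$.
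\item If moreover $H(a')=H(a)$, then $a'\in\mathbb P(\Dir_a/T_aZ)$.
\item $H$ is unchanged under pullback by regular morphisms.
\end{enumerate}

The set $\HH$ is well-ordered. Indeed, in a descending sequence the value at $1$ becomes constant. From then on the terms belong to quotients of one polynomial ring by monomial ideals $I_i$. Such ideals form no infinite antichain \cite{Mac} and no infinite ascending chain. So $I_i\supseteq I_j$ for some $i<j$, and the sequence is not strictly descending.

Set $\vp(a)=0$ if $a$ is resolved, and $\vp(a)=H(a)$ otherwise, with $0$ below all of $\HH$. By excellence the resolved points form an open set, so $\vp$ is upper semicontinuous. This open set contains the generic points of $X$. Hence unresolved points have $d=1$ or $d=2$. Those with $d=1$ are generic points of the unresolved locus, so they are finite in number. Points with $d=2$ are closed.

Under a permissible blowup, $\vp(a')\leq\vp(a)$ holds over every unresolved point $a$. We call $a'$ \emph{near} if equality holds.

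\begin{lemma}\label{reduction}
Let $d(\eta)=1$ and let $C$ be the closure of $\eta$. Let $a$ be a regular point of $C$ with $H(a)=H(\eta)$, possibly $a=\eta$. Let $W_1\to W$ be the blowup of $C$, and let $a_1\in X_1$ be a point over $a$ with $H(a_1)=H(a)$.

Then there are regular parameters $(s,t,z)$ at $a$, with $s$ omitted if $a=\eta$, such that $C=V(t,z)$ and $a_1$ has the parameters $(s,t,z/t)$. The point $a_1$ is the only point of $X_1$ over $a$. The sequence $(s,t)$ is regular in $\OO_{X_1,a_1}$ and generates a reduction of the maximal ideal.
\end{lemma}

In particular $d(a_1)=d(a)$, and the initial forms $S,T$ of $s,t$ have only the origin as common zero on the tangent cone of $X_1$ at $a_1$.

\begin{proof}
By (H4) the point $a_1$ is rational over $a$, which gives the parameters. Let $m$ be the common multiplicity at $\eta$, $a$ and $a_1$, and let $I$ be the ideal of $C$ in $\OO_{X,a}$. By (H2), $\gr_I\OO_{X,a}$ is flat over $\OO_{C,a}$. Hence the exceptional divisor $\Proj\gr_I\OO_{X,a}$ of $X_1$ is flat over $C$, so $(t,s)$ is a regular sequence. The fiber over $a$ has the Hilbert polynomial of $\gr\OO_{X,\eta}$, so it is finite of degree $m$. Thus $R=\OO_{X_1,a_1}$ is Cohen--Macaulay, and
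\[m=e(\m_R)\leq e((s,t)R)=\length R/(s,t)\leq m.\]
Equality shows that the fiber has no other point and, by the theorem of Rees, that $(s,t)$ is a reduction.
\end{proof}

\subsection{Towers}

Let $\eta$ be unresolved with $d(\eta)=1$. By (H4), its blowup contains at most one near point. Repeating this gives the \emph{tower} $\eta=\eta_0,\eta_1,\ldots,\eta_{\ell-1}$, where the blowup of $\eta_{\ell-1}$ has no near point. The tower is finite by Theorem \ref{cjs}, since locally at $\eta_i$ the only permissible center is $\eta_i$. By Lemma \ref{reduction}, each $\eta_i$ with $i\geq1$ lies on just one of the exceptional divisors of these blowups, namely the latest. We define:
\begin{itemize}
\item $c(\eta)$, the largest number of boundary components through one of the $\eta_i$;
\item $\ell(\eta)=\ell$, the length of the tower;
\item $w(\eta)$, the multiplicity in the boundary of the divisor created by blowing up $\eta_{\ell-1}$.
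\end{itemize}
Set $\rho=(c,\ell,w)\in\N^3$. If $\ell(\eta)>1$, then
\begin{equation}\label{rhodrop}
\rho(\eta_1)<\rho(\eta)\qquad\text{and}\qquad w(\eta_1)=w(\eta).
\end{equation}

\subsection{Branches}

Let $a$ be unresolved with $d(a)=2$. A \emph{branch} at $a$ is the closure $C$ in $\Spec\OO_{X,a}$ of a point $\eta\neq a$ with $\vp(\eta)=\vp(a)$. Then $d(\eta)=1$, and we write $\rho(C)=\rho(\eta)$. By (H2), a branch is permissible if and only if it is regular and has normal crossings with $E$. A \emph{child} of $a$ is a near point with $d=2$ in the blowup of $a$.

\begin{lemma}\label{branches}
\begin{enumerate}[(1)]
\item A branch at a child of $a$ is either the strict transform of a branch at $a$, or the germ of $\mathbb P(\Dir_a)$, which is then a line.
\item The blowup of a permissible branch $C$ has at most one near point $a_1$ over $a$. This point exists if $a$ has another branch or if $\ell(C)>1$. Its branches are the strict transforms of the other branches at $a$ and, if $\ell(C)>1$, the closure of $\eta_1$. The latter, called the \emph{successor} of $C$, is regular.
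\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) follows from (H4). So does the fact that in (2) there is at most one near point over $a$, and that it is closed. Each curve listed in (2) meets the fiber over $a$ by properness, and does so in a near point by semicontinuity. The successor is proper and birational over $C$, hence isomorphic to $C$.
\end{proof}

\section{The obstruction for reduced boundaries}\label{obstruction}

A symmetry can force the blowup of a point which reproduces the singularity. Examples without a boundary are well known; see \cite[Chapter 3]{Kol} and \cite[Section 1]{CS}. In the following examples the reduced boundary is reproduced as well.

\begin{proof}[Proof of Theorem \ref{nogo}]
(a) Take $W=\mathbb A^n_K$, $X=V(z-xy)$ and $E=V(xyz)$, where $x,y,z$ are the first three coordinates. This triple is not resolved. Its top locus lies in $X\cap E=V(z,xy)$. It is stable under the torus of $X$, under the exchange of $x$ and $y$, and under translation of the other coordinates. Being closed, regular and non-empty, it equals $V(x,y,z)$. The $x$-chart of the blowup is the original triple again. This contradicts (R5).

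(b) Suppose that such maps exist. The process then ends with a resolved triple, so every singular point eventually lies in a center.

For $N\geq3$ the polynomial $f_N=xz^2+x^2yz+y^N$ has order $3$ only at the origin. Indeed, its second Hasse derivative in $z$ is $x$, and $\partial_xf_N=z^2+2xyz$. By normal flatness, the first center through the origin of $V(f_9)$ is therefore locally the origin. In the $y$-chart we obtain $V(f_6)$ with boundary $V(y)$. Its origin must be blown up for the same reason. In the $x$-chart we then obtain
\[V(z^2+xyz+x^3y^6),\qquad E=V(xy).\]
At each closed point of $V(z,xy)$, the polynomial $U^2+U+xy^4$ has two roots in the completed local ring, and their difference is a unit. So the formal germ is $(V(z(z-xy)),V(xy))$ at the origin. It is $(V(z(z-x)),V(x))$ at all other closed points of the two lines.

Near the origin these lines form the singular locus. A top locus which contains one of them contains both, and is not regular. Hence the origin is blown up once more. In the $x$-chart we get $V(z^2+xyz+x^7y^6)$ with boundary $V(xy)$. Its formal germ at the origin is the same as before, which contradicts (R5).
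\end{proof}

With multiplicities the cycle is broken. For $X=V(z(z-xy))$, blowing up the origin turns the boundary $x^ky^k$ into $x^{2k+2}y^k$, and the number $w$ now tells the two lines apart. Our strategy is to show that point blowups always lead to such a situation, in which it suffices to blow up branches in the order given by $\rho$.

\section{Interchanging blowups}\label{reorder}

We first show that point blowups can be moved in front of curve blowups. We then study the order in which two curves may be blown up.

\subsection{A curve and a point}

\begin{lemma}\label{exchange}
Assume the situation of Lemma \ref{reduction} with $d(a)=2$. Let $W'\to W$ be the blowup of $a$, and $W''\to W'$ the blowup of the strict transform $C'$ of $C$. Let $L\subseteq W'$ be the line given by $V(s,z/s)$ in the $s$-chart, and $L''\subseteq W''$ its strict transform.
\begin{enumerate}[(1)]
\item $W''$ is the blowup of $W_1$ along the fiber $\Phi$ over $a$, and $L''$ is the preimage of $a_1$. The points of $X''$ over $a$ are those of $L''$, and $H=H(a)$ on $L''$.
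\item The blowup of $W''$ along $L''$ and the blowup of $W_1$ at $a_1$ are isomorphic over $W$ in neighborhoods of the strict transforms of $X$. The isomorphism matches the two new exceptional divisors, and it matches the transforms \eqref{transform} of any effective divisor on $W$.
\item If $D\supseteq C$ is a regular divisor whose strict transform in $W_1$ contains $a_1$, then its strict transform in $W'$ contains $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both schemes are the blowup of the ideal $\m_aI_C$ on $W$. At $a_1$ we have $\Phi=V(s,t)$. In the chart $(s,t/s,z/t)$ the preimage of $a_1$ is $V(s,z/t)$, which is $L''$. By Lemma \ref{reduction}, all points of $X''$ over $a$ lie over $a_1$.

Let $R=\OO_{X_1,a_1}$, let $(B,\mathfrak n)$ be the localization of $R[v]$ at $\m_RR[v]$, and put $g=sv-t$. Since $(s,t)$ is a regular sequence in $R$, the generic point $\lambda$ of $L''$ lies on $X''$, with the one-dimensional local ring $B/(g)$. Therefore
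\begin{align*}
H(\lambda)(n)&=\length B/(g,\mathfrak n^{n+1})=\length B/\mathfrak n^{n+1}-\length B/(\mathfrak n^{n+1}:g)\\
&\geq\length\mathfrak n^n/\mathfrak n^{n+1}=H(a_1)(n).
\end{align*}
So $H\geq H(a)$ on $L''$ by (H1). By (H1) and (H3), $H$ is constant on $C'$. Applying (H3) to both blowups gives $H\leq H(a)$ on $L''$.

(2) The ideal of $L''$ is $\m_{a_1}\OO_{W''}$. So the first scheme is the blowup of $I_\Phi\m_{a_1}$ on $W_1$. It arises from the second by blowing up the strict transform of $\Phi$. By Lemma \ref{reduction}, $X_1$ meets $\Phi$ only in $a_1$, and their tangent cones meet only in the origin. Hence this last center is disjoint from the strict transform of $X$.

Both new exceptional divisors are defined by $\m_{a_1}$. All centers have the same multiplicity $m$, and $\m_aI_{C'}=I_C$ on $W'$. So on either side the transform of a divisor $E$ is defined by $I_E(I_C\m_{a_1})^m$.

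(3) The linear part of an equation of $D$ is a combination of the parameters $z$.
\end{proof}

\begin{lemma}\label{line}
Let $C$ be a permissible branch at $a$, and assume that its blowup has a near point $a_1$ over $a$. Then $L''$ is permissible and $\vp=\vp(a)$ on $L''$.
\end{lemma}
\begin{proof}
Choose $z$ to include the equations of those components containing $C$ whose strict transforms contain $a_1$. If some component through $a$ does not contain $C$, take its equation as $s$. The boundary components through $a_1$ are then among $V(s)$, $V(t)$ and the $V(z_j/t)$. In the charts $(s,t/s,z/t)$ and $(s/t,t,z/t)$ of $W''$, the boundary consists of coordinate hyperplanes and $L''$ is a coordinate axis. With Lemma \ref{exchange} (1), this shows that $L''$ is permissible.

It remains to see that the generic point of $L''$ is unresolved when $X$ is regular at $a$. Then $s,t$ are regular parameters of $X_1$ at $a_1$. As $a_1$ is unresolved, some $V(z_j/t)$ belongs to the boundary. So $L''$ lies on two boundary components.
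\end{proof}

\begin{definition}
Let $a$ be unresolved with $d(a)=2$. A \emph{chain} from $a$ is a sequence $a=b_0,\ldots,b_r$ with $r\geq0$, where $b_{i+1}$ is the near point over $b_i$ in the blowup of a permissible branch.

The point $a$ has \emph{depth $0$} if some chain from $a$ ends in a point $b$ with a permissible branch whose blowup has no near point over $b$. It has \emph{depth $\leq k+1$} if it has depth $0$, or if some chain from $a$ ends in a point all of whose children have depth $\leq k$.
\end{definition}

If a chain from $a$ ends in a point of depth $\leq k$, then $a$ has depth $\leq k$.

\begin{proposition}\label{depth}
If $a$ has depth $\leq k+1$ but not depth $0$, then all children of $a$ have depth $\leq k$.
\end{proposition}
\begin{proof}
We argue backwards along a chain. So let $a_1$ be the near point in the blowup of a permissible branch $C$ at $a$, and assume that the children of $a_1$ have depth $\leq k$. It suffices to prove the same for a child $a'$ of $a$.

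If $a'\in C'$, then $C'$ is a permissible branch at $a'$, and we blow it up. If no near point results, $a'$ has depth $0$. Otherwise call the near point $a''$. If $a'\notin C'$, let $a''$ be the point of $W''$ over $a'$.

By Lemmas \ref{exchange} (1) and \ref{line}, $L''$ is a permissible branch at $a''$. Blow it up. If no near point results, $a'$ has depth $0$. Otherwise Lemma \ref{exchange} (2) identifies the near point with a child of $a_1$. So a chain from $a'$ ends in a point of depth $\leq k$.
\end{proof}

\subsection{Infinite sequences of point blowups}

\begin{proposition}\label{sequence}
Let $a_0,a_1,\ldots$ be an infinite sequence in which $a_{n+1}$ is a child of $a_n$.
\begin{enumerate}[(1)]
\item Infinitely many $a_n$ have depth $0$.
\item For large $n$, all branches at $a_n$ are regular, and at most one of them is the strict transform of a branch at $a_{n-1}$.
\end{enumerate}
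\end{proposition}
\begin{proof}
(1) Suppose first that $X$ is singular at $a_0$. If a setting is resolved by $k$ permissible blowups, its singular points with $d=2$ have depth $\leq k$. This follows by induction on $k$: by (H2), the germ of the first center at such a point is empty, the point, or a permissible branch. So each $a_n$ has finite depth by Theorem \ref{cjs}, and Proposition \ref{depth} gives the claim.

Now let $X$ be regular at $a_0$. Call the components through $a_0$ and their strict transforms \emph{old}, and all later components \emph{new}. For large $n$, the surface has regular parameters $s,t$ at $a_n$ with the following properties, up to units. The new components through $a_n$ restrict to $s$ and possibly $t$. The old ones restrict to monomials which are totally ordered by divisibility. For the latter, note that the equations of all surviving old components have been divided by the same exceptional factor.

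Consider any unresolved point with these properties. Some old component passes through it. Let $g$ be the least of the monomials. If $s$ divides $g$, the curve $V(s)$ on the surface lies in all old components and in a new one. It is therefore a permissible branch. Otherwise $g=t^b$, and $V(t)$ lies in all old components and is permissible. If its generic point were resolved, there would be a single old component, $b=1$, and no new component $t$. Then the point itself would be resolved. So $V(t)$ is a branch.

Blowing up the chosen branch does not change the surface. It preserves the stated properties and divides each old monomial by $s$ or by $t$. After finitely many steps we reach a resolved point, so $a_n$ has depth $0$.

(2) The strict transforms of the branches at $a_0$ become regular, and all later branches come from lines. So there is an $N$ such that all branches at $a_n$ are regular for $n\geq N$. For $n>N$, the strict transforms among the branches at $a_n$ are transversal to the latest exceptional divisor. The next blowup separates them from the line in this divisor. Hence, if two branches at a later point are both strict transforms, both come from $a_N$. The finitely many branches at $a_N$ are eventually separated.
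\end{proof}

\subsection{Two curves}

An unresolved point with $d=2$ is \emph{simple} if it has at most one branch, or if it has exactly two, both regular, and some component of $E$ contains one of them and is transversal to the other. By Lemma \ref{branches} (2), all points of a chain from a simple point are simple. Indeed, the new exceptional divisor contains the successor and is transversal to the other branch.

\begin{proposition}\label{two}
Let $a$ be simple of depth $0$, with two branches $C_1,C_2$ in either order.
\begin{enumerate}[(1)]
\item Every component of $E$ through $a$ contains $C_1$ or $C_2$.
\item If $C_1$ is permissible, the near point in its blowup has depth $0$.
\item If $C_1$ is not permissible, then $c(C_1)<c(C_2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose parameters with $C_1=V(t,z)$ and $C_2=V(s,z)$. In the blowup of $C_i$, let $b_i$ be the point over $a$ on the strict transform of the other branch. By Lemma \ref{reduction} it is the only point over $a$ on the strict transform of $X$. A component which contains $C_i$ and is transversal to the other branch has a strict transform missing $b_i$.

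(1) Suppose that a component $D$ contains no branch. Since $a$ is simple, another component fails to contain one of the branches, say $C_2$. So $C_2$ is not permissible. This persists along every chain. Indeed, after the blowup of the other branch, the pullback of $D$ contains the near point but no branch, and the new exceptional divisor does not contain the strict transform of $C_2$. Thus $C_2$ is never blown up, and a near point always exists. This contradicts depth $0$.

(2) We use induction on the length of a chain which shows that $a$ has depth $0$. The length is positive because there are two branches. If the chain starts with $C_1$, we are done. So assume that $C_2$ is permissible too, and that $b_2$ has depth $0$ by a shorter chain.

By (1), a component which does not contain $C_2$ contains $C_1$. It is transversal to $C_2$, so it misses $b_1$. Hence the strict transform $C_2'$ is permissible at $b_1$. Likewise $C_1'$ is permissible at $b_2$.

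Blow up $C_2'=V(s,z/t)$ at $b_1$. A near point over $b_1$ must lie in the $s$-chart. Otherwise (H4) would make $\Dir_{b_1}$ a plane in $V(S)$. This plane would meet $V(S,T)$ in a line, contrary to Lemma \ref{reduction}. So a near point lies in the closed fiber of $\Spec\OO_{W,a}[z/(st)]$. By symmetry, the same holds for the blowup of $C_1'$ at $b_2$. On this chart both orders give the same strict transform and the same boundary.

If there is no near point in this fiber, $b_1$ has depth $0$. Otherwise both orders give the same near point $b$. If $b_2$ has two branches, then $b$ has depth $0$ by induction. If $b_2$ has one branch, its chain must continue with $b$, and again $b$ has depth $0$. Hence $b_1$ has depth $0$.

(3) Since $a$ has depth $0$, the branch $C_2$ is permissible and $b_2$ has depth $0$. Let $k$ be the number of components containing both branches.

At most one further component contains $C_1$, and it is transversal to $C_2$. Its strict transform misses $b_1$, and therefore all later points of the tower of $C_1$. These points lie on one exceptional divisor each. So $c(C_1)\leq k+1$.

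If two further components contain $C_2$, we are done. Otherwise, as $C_1$ is not permissible, there is exactly one such component $D$, and it is tangent to $C_1$. Since $a$ is simple, some component $G$ then contains $C_1$ and not $C_2$. Now $k+3$ components pass through $b_2$: the strict transforms of the $k$ common components, those of $G$ and $D$, and the exceptional divisor. The last two do not contain $C_1'$, so $C_1'$ is not permissible. Therefore the successor of $C_2$ exists and is permissible. It lies in at least $k+2$ components, so $c(C_2)\geq k+2$.
\end{proof}

\section{The resolution invariant}\label{invariant}

We now single out the points at which the rule given by $\rho$ works. We then show that finitely many point blowups remove all other unresolved points with the same value of $\vp$.

\subsection{Terminal points}

\begin{definition}
Unresolved points with $d=1$ are called \emph{terminal}. An unresolved point $a$ with $d(a)=2$ is \emph{terminal} if it has a branch $C$ such that:
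\begin{itemize}
\item $\rho(C)$ is strictly larger than the value of $\rho$ on any other branch;
\item $C$ is permissible;
\item the near point over $a$ in the blowup of $C$, if there is one, is terminal.
\end{itemize}
We then call $C$ the \emph{leading branch} and set $\rho(a)=\rho(C)$. An unresolved point which is not terminal is \emph{bad}.
\end{definition}

The recursion is well-founded. By Lemma \ref{branches} (2) and \eqref{rhodrop}, the largest value of $\rho$ on the branches drops at each step.

\begin{lemma}\label{finite}
A setting has only finitely many bad points.
\end{lemma}
\begin{proof}
Fix a non-zero value of $\vp$ and remove the locus where $\vp$ is larger. The locus of the fixed value is now closed, and only finitely many of its points are isolated. It remains to treat the closure $C$ of one of its points $\eta$ with $d(\eta)=1$. We use induction on $\ell(\eta)$.

After removing finitely many closed points, $C$ is permissible and is the only branch at each of its points with $d=2$. Blow it up. The near points over $C$ form a closed set with at most one point in each fiber. So this set consists of finitely many points and, if $\ell(\eta)>1$, the closure of $\eta_1$. By induction it contains finitely many bad points. All points of $C$ outside their image are terminal.
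\end{proof}

\begin{lemma}\label{criterion}
Let $a$ be simple of depth $0$. If $a$ has two branches, assume that $w$ takes different values on them. Then $a$ is terminal.
\end{lemma}
\begin{proof}
There is a unique branch $C$ with largest $\rho$. If it is the only branch, then it is permissible, and the near point in its blowup, if any, has depth $0$. If there are two branches, the same follows from Proposition \ref{two} (3) and (2). The near point is simple, and by \eqref{rhodrop} it inherits the assumption on $w$. The claim follows by induction on $\rho(C)$.
\end{proof}

\subsection{Elimination of bad points}

The next lemma is the step that needs the multiplicities of the boundary.

\begin{lemma}\label{tie}
Let $C$ be a regular branch at a bad point $a$. Assume that the blowup of $a$ contains a line of near points, with generic point $\lambda$. Then $w(\lambda)>w(C)$.
\end{lemma}
\begin{proof}
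Let $\eta_0,\ldots,\eta_{\ell-1}$ be the tower of $C$, and let $m$ be the multiplicity of $X$ at $a$. Blow up the closures $C_i$ of the $\eta_i$ in turn. Define divisors $E_i$ by \eqref{transform}, whether or not the centers have normal crossings with them.

Each $C_i$ is isomorphic to $C$. By (H1) and (H3), its closed point $a_i$ has $H(a_i)=H(a)$. The components of $E_i$ which contain $C_i$ are regular, because they arise from regular divisors by blowing up regular subschemes of them. Let $G_i$ be the exceptional divisor in the blowup of $a_i$. Its multiplicity in the transform of $E_i$ is
\[n_i=\ord_{a_i}E_i+m.\]

For $i<\ell-1$, apply Lemma \ref{exchange} to $C_i$. It gives a line in $G_i$ whose generic point $\lambda_i$ has $H(\lambda_i)=H(a)$. It also shows that blowing up $\lambda_i$ produces $G_{i+1}$, with multiplicity $n_{i+1}$. By (H4) we have $\lambda_0=\lambda$. Moreover $\lambda_{i+1}$ lies over $\lambda_i$, since by (H4) the points with $H=H(a)$ over closed points of the line are closed.

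None of these $\lambda_i$ is resolved. This is clear if $X$ is singular at $a$. If $X$ is regular at $a$, the exceptional divisor through $\eta_{i+1}$ is transversal to the surface. As $\eta_{i+1}$ is unresolved, it also lies on the strict transform of a component containing $C_i$. So $\lambda_i$ lies on two components by Lemma \ref{exchange} (3).

Thus the tower of $\lambda$ begins with $\lambda_0,\ldots,\lambda_{\ell-2}$. Since $\lambda\in G_0$, and the multiplicities of the exceptional divisors increase strictly along a tower, we obtain
\[w(\lambda)\geq n_{\ell-1}\geq\ord_{\eta_{\ell-1}}E_{\ell-1}+m=w(C).\]

Suppose that both inequalities are equalities. By the second, every component of $E_{\ell-1}$ through $a_{\ell-1}$ contains $C_{\ell-1}$. The same then holds for each $i$. Indeed, a component through $a_i$ which misses $\eta_i$ pulls back to a divisor through $a_{i+1}$ which misses $\eta_{i+1}$. Consequently all $C_i$ are permissible.

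If the blowup of $C_{\ell-1}$ had a near point over $a_{\ell-1}$, Lemma \ref{line} would give a line of near points in $G_{\ell-1}$. Its generic point would belong to the tower of $\lambda$, and so $w(\lambda)>n_{\ell-1}$. Hence there is no such near point. By Lemma \ref{branches} (2), $C_i$ is then the only branch at $a_i$ for every $i$. So $a$ is terminal, a contradiction.
\end{proof}

\begin{proposition}\label{termination}
There is no infinite sequence of bad points in which each is a child of the preceding one.
\end{proposition}
\begin{proof}
Let $a_0,a_1,\ldots$ be such a sequence. By Proposition \ref{sequence} we can choose $n$ such that $a_n$ has depth $0$, the branches at $a_{n-1}$ are regular, and at most one of their strict transforms passes through $a_n$.

If $a_n$ has two branches, one is a line in the latest exceptional divisor and the other is transversal to this divisor. So $a_n$ is simple in any case. By Lemma \ref{tie}, two such branches have different values of $w$. Hence $a_n$ is terminal by Lemma \ref{criterion}, a contradiction.
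\end{proof}

\subsection{Definition of the invariant}

Set $\beta(a)=0$ if $a$ is terminal. If $a$ is bad, let $\beta(a)$ be the largest number of terms in a sequence of bad points which starts with $a$, each being a child of the preceding one. This number is finite by Lemma \ref{finite}, Proposition \ref{termination} and K\"onig's lemma. We define
\[\mu_\X(a)=\begin{cases}
(0,0,0,0,0)&\text{if $a$ is resolved,}\\
(\vp(a),0,\rho(a))&\text{if $a$ is terminal,}\\
(\vp(a),\beta(a),0,0,0)&\text{if $a$ is bad.}
\end{cases}\]
The values lie in the well-ordered set $(\{0\}\cup\HH)\times\N^4$, and (R2) holds by construction.

If $X$ is a divisor of order $o$ at $a$, the generating series of $H(a)$ is $(1-q^o)/(1-q)^3$. For divisors we may therefore replace $H(a)$ by $o$, and obtain values in $\N^5$.

\begin{proposition}\label{functorial}
The maps $\mu_\X$ satisfy \textup{(R1)}.
\end{proposition}
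\begin{proof}
Let $g(\wt a)=a$. The point $\wt a$ is resolved if and only if $a$ is, so $\vp(\wt a)=\vp(a)$ by (H5). Assume that this value is not $0$. Permissible centers, their blowups and \eqref{transform} commute with $g$, and the induced morphisms are regular. The near points over $\wt a$ map onto the near points over $a$. If $d(\wt a)=d(a)$, then $\m_a$ generates $\m_{\wt a}$. There are three cases.

If $d(\wt a)=d(a)=1$, the two towers correspond, so $\rho(\wt a)=\rho(a)$.

If $d(\wt a)=2$ and $d(a)=1$, the fiber of $g$ is the only branch at $\wt a$, and it is permissible. By induction on $\ell(a)$ the point $\wt a$ is terminal. The first case gives $\rho(\wt a)=\rho(a)$.

If $d(\wt a)=d(a)=2$, the branches at $\wt a$ are the components of the reduced curves $g^{-1}(C)$, where $C$ runs through the branches at $a$. By the first case, all components of $g^{-1}(C)$ have the value $\rho(C)$. The curve $g^{-1}(C)$ is a single permissible branch if and only if $C$ is permissible. So the first two conditions for a terminal point hold at $\wt a$ if and only if they hold at $a$. By induction on the largest value of $\rho$, the point $\wt a$ is terminal if and only if $a$ is, and then $\rho(\wt a)=\rho(a)$.

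Thus $g$ preserves and reflects bad points. Induction on $\beta(a)$ now gives $\beta(\wt a)=\beta(a)$.
\end{proof}

\section{Upper semicontinuity, permissibility and decrease}\label{conclusion}

It remains to verify (R3), (R4) and (R5).

\begin{proposition}\label{usc}
The map $\mu_\X$ takes finitely many values and is upper semicontinuous. If $\X$ is not resolved, then $X_{\max}$ is permissible.
\end{proposition}
\begin{proof}
There are finitely many bad points and finitely many unresolved points with $d=1$. Every other unresolved point has the value of its leading branch. So $\mu_\X$ takes finitely many values.

Let $\gamma$ be a tuple with first entry $h\neq0$. Since $\vp$ is upper semicontinuous, it suffices to show that $\{\vp=h,\ \mu_\X\geq\gamma\}$ is closed in $\{\vp=h\}$. Let $\eta$ be a point of this set with $d(\eta)=1$. A specialization of $\eta$ in $\{\vp=h\}$ is bad, or terminal with $\rho\geq\rho(\eta)$, so it belongs to the set. Conversely, each terminal point of the set lies in the closure of such an $\eta$. The set is thus the union of finitely many such closures and finitely many bad points, which are closed.

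If the maximal value has $\beta\geq1$, then $X_{\max}$ is a finite set of closed points with $d=2$, and so it is permissible. Otherwise each $a\in X_{\max}$ is terminal. The germ of $X_{\max}$ at $a$ is then the point if $d(a)=1$, and the leading branch if $d(a)=2$. Both are permissible.
\end{proof}

\begin{proposition}\label{drop}
Under the blowup of $X_{\max}$ in an unresolved setting, $\mu_{\X'}(a')<\mu_\X(a)$ holds for all $a'\in X'$ over $a\in X_{\max}$.
\end{proposition}
\begin{proof}
We may assume that $a'$ is near. If $a$ is bad, the center is locally the point $a$, and $\beta(a')<\beta(a)$ by definition. If $d(a)=1$, then $a'$ is the next point of the tower, and \eqref{rhodrop} applies.

In the remaining case the center is locally the leading branch $C$, so $a'$ is terminal. Each branch at $a'$ is the successor of $C$ or the strict transform of another branch at $a$. All of these have $\rho<\rho(C)$.
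\end{proof}

Propositions \ref{functorial}, \ref{usc} and \ref{drop} complete the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{total}]
Start with $E=0$ and blow up the top locus until the setting is resolved. At each stage $X_i+E_i$ is the total transform of $X$. A generic point of a center is singular on $X_i$ or lies on $E_i$. So every component of $E_i$ has multiplicity at least $2$, and $X_i$ is the part of multiplicity $1$ of the total transform. By excellence this description also holds in the completed local rings. The claim follows from (R1).
\end{proof}

\end{document}
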